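\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\xist}{\xi_{\mathrm{st}}}

\begin{document}

\title[Lefschetz fibrations and rational blowdowns]{Lefschetz fibrations and rational blowdowns for fillings of a quotient surface singularity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this article, we give a short proof of a theorem of H.~Choi and J.~Park: a minimal symplectic filling of the link of a quotient surface singularity carries a positive allowable Lefschetz fibration of genus at most one, and is an iterated rational blowdown of the minimal resolution. The fibration is a generic linear function on a Milnor fiber. The blowdowns are found by smoothing all singular points of a $P$-resolution but one. The argument treats all quotient singularities at once.
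\end{abstract}

\maketitle

\section{Introduction}

By the work of A.~Loi and R.~Piergallini~\cite{LoPi} and of S.~Akbulut and B.~Ozbagci~\cite{AOz}, every Stein filling of a contact $3$-manifold carries a positive allowable Lefschetz fibration (PALF) over the disk. Their theorem does not bound the genus of the fiber, nor does it relate different fillings of the same boundary.

Both questions have been answered for the link of a quotient surface singularity with its Milnor fillable contact structure $\xist$. The minimal symplectic fillings were found by P.~Lisca~\cite{L} and by M.~Bhupal and K.~Ono~\cite{BOn}, and were identified with the Milnor fibers by A.~N\'emethi and P.~Popescu-Pampu~\cite{NPo} and by H.~Park, J.~Park, D.~Shin and G.~Urz\'ua~\cite{PPSU}. For cyclic singularities, M.~Bhupal and B.~Ozbagci~\cite{BOz} constructed planar PALFs on the fillings and connected them to the minimal resolution by rational blowdowns; they later simplified this construction~\cite{BOz2}. The non-cyclic case is the main theorem of H.~Choi and J.~Park~\cite{CP}. Our aim is a single short proof for both cases.

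\begin{thm}\label{mainthm}
Let $W$ be a minimal symplectic filling of the link of a quotient surface singularity $(X,0)$.
\begin{enumerate}
\item $W$ admits a PALF over the disk that induces the Milnor fillable contact structure on the boundary. Its genus is $0$ if the minimal resolution graph has no bad vertex, and $1$ otherwise.
\item $W$ is obtained from the minimal resolution of $X$ by a finite, possibly empty, sequence of rational blowdowns.
\end{enumerate}
\end{thm}

\begin{remark}
A vertex is \emph{bad} if its valence exceeds the absolute value of its self-intersection number. As in~\cite{CP}, fillings are identified up to orientation-preserving diffeomorphism. Besides proving the theorem, \cite{BOz} and~\cite{CP} give algorithms that write down the vanishing cycles. We do not reproduce those algorithms.
\end{remark}

The proof in~\cite{CP} builds a PALF on the minimal resolution by Kirby calculus and recognizes the contact structure from a classification of tight contact structures. It then goes through the list of $P$-resolutions. Most are reduced to the cyclic case, while seven subgraphs and two genus-$1$ examples are treated separately. H.~Choi, H.~Park and D.~Shin~\cite{CPS} gave another algorithm for~(2), using symplectic antiflips, which also examines a list of graphs. The method of curve configurations in~\cite{CP2} gives~(2) when the central curve has self-intersection at most $-4$.

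We start from the same two results as~\cite{CP}: fillings are Milnor fibers~\cite{PPSU}, and Milnor fibers come from $P$-resolutions~\cite{KSB}. Beyond these, we use only general facts about singularities and their deformations. We need no list of graphs or of $P$-resolutions, no mapping class group relation, and no prior knowledge of the cyclic case. Both parts come down to the fact that the discrepancies of a quotient singularity are greater than $-1$.

For~(1), we restrict a generic linear function to the Milnor fiber. The genus turns out to be $2$ minus a positive number. For~(2), we deform a $P$-resolution until a single singular point is left, and then resolve that point. No $(-1)$-curve can appear, so the result is again a Milnor fiber of $X$. It has larger Euler characteristic than $W$, and $W$ is a rational blowdown of it, so we finish by induction.

Several ingredients are known. Perturbing a holomorphic function to a Lefschetz fibration is classical, and planar fibrations on the Milnor fibers of rational singularities with reduced fundamental cycle appear in the work of O.~Plamenevskaya and L.~Starkston~\cite{PS}. A.~N\'emethi and M.~Tosun~\cite{NT} studied the genus of Milnor open books in terms of cycles, and E.~Dalyan~\cite{Da} worked out these open books for quotient singularities graph by graph. Thus the value of the genus in Proposition~\ref{genus} is not new. Lemma~\ref{minimal} is the familiar observation that a $(-1)$-curve over a $P$-resolution must join two singular points (see~\cite{CP,CPS}), and partial smoothings are a standard tool (see~\cite{U}). To our knowledge, what is new is the use of this observation on a nearby fiber, and the induction that follows.

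Sections~2 and~3 state the results that we quote. Section~4 proves part~(1), and Section~5, which is independent of Sections~3 and~4, proves part~(2).

\section{Generalities on quotient surface singularities}

Throughout, $(X,0)\subset(\CC^N,0)$ is a quotient surface singularity and $B\subset\CC^N$ is a small closed ball about $0$. The link is $L=X\cap\partial B$, and $\xist$ is its field of complex tangencies. We write $\widetilde V$ for the minimal resolution of a normal surface $V$. All diffeomorphisms preserve orientation.

\subsection{Symplectic fillings and Milnor fibers}

Embed the semiuniversal deformation of $(X,0)$ in $\CC^N\times S$, where $S$ is a sufficiently small representative of the base. Let $X_s$ be the part of the fiber over $s$ that lies in $B$. It is a compact normal surface whose boundary is smooth and cut out transversally by $\partial B$. The smooth $X_s$ are the \emph{Milnor fibers} of $X$. Those lying over one irreducible component of $S$ are diffeomorphic. Hence there are finitely many Milnor fibers up to diffeomorphism, and each occurs in a one-parameter smoothing of $X$.

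\begin{thm}[{\cite[Theorem 11.2]{PPSU}}]\label{filling}
Every minimal symplectic filling of $(L,\xist)$ is diffeomorphic to a Milnor fiber of $X$.
\end{thm}

We use three standard facts of deformation theory. An \emph{arc} is a holomorphic map from a small disk.

\begin{itemize}
\item[(D1)] Rationality is an open condition~\cite{El}. Since quotient singularities are rational, all singular points of $X_s$ are rational.
\item[(D2)] Versality is an open condition (\cite{Fl}, \cite[II.1.3]{GLS}). Thus, given a one-parameter deformation of each singular point of $X_s$, some arc in $S$ centered at $s$ induces all of them.
\item[(D3)] Every rational surface singularity has a one-parameter smoothing with a simultaneous minimal resolution~\cite{A2}. That is, after a modification of the total space over the singular point only, the family becomes a submersion whose central fiber is the minimal resolution.
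\end{itemize}

\subsection{Minimal resolutions}

Let $\rho\colon\widetilde X\to X$ be the minimal resolution, with reduced exceptional divisor $E=\sum E_v$ and canonical class $K$. The arithmetic genus of a cycle $D$ is $p_a(D)=1+\frac12D\cdot(D+K)$. The \emph{fundamental cycle} $Z=\sum m_vE_v$ is the smallest cycle with $Z\ge E$ and $Z\cdot E_v\le0$ for all $v$. We need the following; see~\cite{A1,Br} for (R1) and (R2), and \cite[Chapter 4]{KM} for (R3).

\begin{itemize}
\item[(R1)] On any resolution of a rational singularity or of a smooth point, the exceptional curves are smooth and rational, cross normally, and form a tree.
\item[(R2)] We have $p_a(Z)=0$, and the maximal ideal of $(X,0)$ generates the sheaf $\mathcal O_{\widetilde X}(-Z)$.
\item[(R3)] We have $K\equiv\rho^*K_X-\sum\kappa_vE_v$ with $0\le\kappa_v<1$. For a rational double point, all $\kappa_v$ vanish.
\end{itemize}

\subsection{$P$-resolutions and rational blowdowns}

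A singularity is \emph{of class $T$} if it is either a rational double point or
\begin{equation}\label{classT}
\tfrac1{dn^2}(1,dna-1)=\{xy=z^{dn}\}/\mu_n,
\qquad \zeta\cdot(x,y,z)=(\zeta x,\zeta^{-1}y,\zeta^az),
\end{equation}
where $d\ge1$, $n>a\ge1$ and $\gcd(n,a)=1$. The $\QQ$-Gorenstein deformations of~\eqref{classT} are obtained by adding a polynomial in $z^n$ to the right-hand side of the equation~\cite[\S3]{KSB}. All deformations of a rational double point are $\QQ$-Gorenstein.

When $d=1$, we call~\eqref{classT} a \emph{Wahl singularity}. Its minimal resolution is a linear plumbing $C_{n,a}$ of spheres, and the Milnor fiber of its $\QQ$-Gorenstein smoothings is a rational homology ball $B_{n,a}$~\cite{W2}. Replacing a copy of $C_{n,a}$ in a $4$-manifold by $B_{n,a}$ is a \emph{rational blowdown}~\cite{FS,P}. It lowers the Euler characteristic by the number of spheres in $C_{n,a}$.

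\begin{defn}
A \emph{$P$-resolution} of $X$ is a proper bimeromorphic map $Y\to X$ from a normal surface whose singular points are of class $T$ and whose canonical class is relatively ample.
\end{defn}

\begin{thm}[{\cite[\S3, in particular Theorem 3.9]{KSB}}]\label{KSB}
For every Milnor fiber $W$ of $X$, there are a $P$-resolution $Y$ and a $\QQ$-Gorenstein deformation $\{Y_q\}_{q\in Q}$ of $Y=Y_0$ over a ball $Q$ with the following properties.
\begin{enumerate}
\item Given a one-parameter $\QQ$-Gorenstein deformation of each singular point of $Y$, some arc in $Q$ centered at $0$ induces all of them.
\item The map $Y\to X$ extends to a proper map of families, consisting of bimeromorphic maps $Y_q\to X_{\varphi(q)}$ for some $\varphi\colon(Q,0)\to(S,0)$.
\item The fibers $Y_q$ are smooth outside a proper analytic subset of $Q$, and the smooth ones are diffeomorphic to $W$.
\end{enumerate}
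\end{thm}

Here $\{Y_q\}$ is the versal $\QQ$-Gorenstein deformation of $Y$. Property~(1) comes from $H^2(Y,T_Y)=0$, and (2) is the blowing down of deformations~\cite{W1}. Property~(3) holds because $\varphi(Q)$ is the component of $S$ that gives $W$.

A multiple of the relative canonical class is a line bundle on this family, and ampleness on the fibers of a proper map is an open condition~\cite[Proposition 1.41]{KM}. So, after shrinking $Q$, we have
\begin{equation}\label{ample}
K_{Y_q}\cdot\Gamma>0\quad\text{for every curve $\Gamma$ contracted by $Y_q\to X_{\varphi(q)}$.}
\end{equation}

\section{Review of Milnor open books}

Let $f\colon(X,0)\to(\CC,0)$ be a holomorphic function with reduced zero divisor. Choose first $B$ and then a closed disk $\Delta\subset\CC$ about $0$ sufficiently small, and consider the tube $U=X_0\cap f^{-1}(\Delta)$. We round corners without further mention. The function $\arg f$ defines an open book on $\partial U$, whose page $F$ is the fiber of $f|_U$ over a point of $\partial\Delta$. It also defines an open book on $L$, the \emph{Milnor open book} of $f$.

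\begin{thm}\label{milnor}
In this situation the following hold.
\begin{enumerate}
\item The restrictions of $f$ to $U\setminus\{0\}$ and to $U\cap\partial B$ are submersions.
\item There is a diffeomorphism $U\to X_0$, equal to the identity near $0$, that identifies the two open books.
\item The Milnor open book supports $\xist$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are Milnor's fibration theorem~\cite[\S\S4--5]{M} in its form for singular spaces~\cite{H,CSS}. The diffeomorphism inflates the tube along a vector field that increases $|f|$ and the distance to $0$ and preserves $\arg f$. Part~(3) is due to C.~Caubel, A.~N\'emethi and P.~Popescu-Pampu~\cite{CNP}. Note that $F$ is connected, being a page of an open book on the connected manifold $L$.

\section{Lefschetz fibrations on minimal symplectic fillings}

In this section, $f$ is a generic linear function on $\CC^N$. We first compute the genus of its page $F$, and then show that $F$ is the fiber of a PALF on every Milnor fiber.

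\subsection{The genus of the page}

Put $h_v=-Z\cdot E_v\ge0$. These numbers are not all zero, since $Z^2<0$. By (R2) and Bertini's theorem, the divisor of $f\circ\rho$ is $Z+H$, where $H$ is a disjoint union of disks transverse to $E$ at smooth points of $E$, and $h_v$ of the disks meet $E_v$. Hence Section~3 applies to $f$, and $F$ has $\sum h_v=-Z\cdot E$ boundary components.

\begin{prop}\label{genus}
The genus $g$ of $F$ satisfies
\begin{equation}\label{genusformula}
g=\sum_v(m_v-1)h_v=2-\sum_v(1-\kappa_v)h_v .
\end{equation}
It equals $0$ if there is no bad vertex, and $1$ otherwise.
\end{prop}

\begin{proof}
Let $\nu_v$ be the valence of $v$. Adjunction gives $(K+E)\cdot E_v=\nu_v-2$. Apart from annuli near the double points of $E\cup H$, the surface $F$ consists of one $m_v$-fold cover of $E_v$ minus $\nu_v+h_v$ disks for each $v$. This gives A'Campo's formula~\cite{AC}
\[
\chi(F)=\sum_v m_v(2-\nu_v-h_v)=-Z\cdot(K+E)+Z^2 .
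\]
Add the number of boundary components, and use $Z\cdot K=-2-Z^2$ from (R2). We get $2-2g=2+2Z\cdot(Z-E)$, so
\[
g=-Z\cdot(Z-E)=2+Z\cdot(K+E).
\]
By (R3), this is~\eqref{genusformula}. Since all $\kappa_v<1$ and some $h_v>0$, we conclude that $g\le1$.

A vertex $v$ is bad exactly when $E\cdot E_v>0$. So if there is no bad vertex, then $Z=E$ and $g=0$. Otherwise we run Laufer's algorithm~\cite{La}: start from $D=E$, and replace $D$ by $D+E_v$ as long as $D\cdot E_v>0$ for some $v$. The inequality $D\le Z$ is preserved, because $(Z-D)\cdot E_v<0$ forces $E_v$ to occur in $Z-D$. Hence the process ends at $Z$. Each step raises $p_a(D)$ by $D\cdot E_v-1\ge0$, while $p_a(E)=p_a(Z)=0$. So $D\cdot E_v=1$ at each step. The curve $E_v$ added last therefore has $m_v\ge2$ and $h_v=-1-E_v^2\ge1$, and \eqref{genusformula} gives $g\ge1$.
\end{proof}

\subsection{The fibration}

Recall that a PALF is a Lefschetz fibration over the disk whose fiber has nonempty boundary, whose critical points have orientation-preserving complex models, and whose vanishing cycles are homologically nontrivial in the fiber.

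\begin{prop}\label{palf}
Every Milnor fiber $W$ of $X$ admits a PALF with fiber $F$ whose boundary open book is the Milnor open book of $f$.
\end{prop}

\begin{proof}
Let $\{X_t\}$ be a one-parameter smoothing with $X_t\cong W$ for $t\neq0$. For a linear function $\ell$ on $\CC^N$, put $U_{t,\ell}=X_t\cap\ell^{-1}(\Delta)$, so that $U_{0,f}=U$. Choose an open ball $B'$ about $0$ so small that $f(\overline{B'})$ lies in the interior of $\Delta$ and the diffeomorphism of Theorem~\ref{milnor}(2) is the identity on $X_0\cap B'$. Then $X_0\setminus B'$ and $U\setminus B'$ are both collars $L\times[0,1]$.

These two sets are compact and avoid the singular point. The transversality conditions along their boundaries are open, and so are the conditions in Theorem~\ref{milnor}(1). By Ehresmann's theorem, the following therefore hold for all $(t,\ell)$ near $(0,f)$.
\begin{itemize}
\item Both $X_t$ and $U_{t,\ell}$ are obtained from $X_t\cap\overline{B'}$ by attaching a collar. In particular, $U_{t,\ell}\cong W$ for $t\ne0$.
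\item The map $\ell\colon U_{t,\ell}\to\Delta$ is a submersion outside $B'$, and so is its restriction to $U_{t,\ell}\cap\partial B$. Its boundary open book is isomorphic to that of $f|_U$.
\end{itemize}

Fix such a $t\neq0$. By Sard's theorem, applied to the projection $(p,\ell)\mapsto\ell$ of the conormal bundle of $X_t\subset\CC^N$, we can choose $\ell$ near $f$ with only nondegenerate critical points $p_1,\dots,p_k$ on $U_{t,\ell}$. As $\ell$ varies, the $j$-th critical value has differential $\lambda\mapsto\lambda(p_j)$. These differentials are distinct, so a further small change of $\ell$ makes the critical values distinct. By the holomorphic Morse lemma, $\ell\colon U_{t,\ell}\to\Delta$ is now a positive Lefschetz fibration with fiber $F$.

A null-homologous vanishing cycle would bound a subsurface disjoint from $\partial F$. The corresponding singular fiber would then contain a closed complex curve. There is no such curve in $\CC^N$, so the fibration is allowable.
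\end{proof}

Theorem~\ref{mainthm}(1) follows from Theorems~\ref{filling} and~\ref{milnor}(3) together with Propositions~\ref{genus} and~\ref{palf}.

\begin{example}\label{ex}
Consider the icosahedral singularity whose graph has a central $(-2)$-curve meeting three curves of self-intersections $-2$, $-3$ and $-5$. In this order,
\[
(m_v)=(2,1,1,1),\qquad (h_v)=(1,0,1,3),\qquad (1-\kappa_v)=\tfrac1{29}(1,15,10,6).
\]
Both expressions in~\eqref{genusformula} give $g=1$, and $F$ has five boundary components. On the Milnor fiber diffeomorphic to $\widetilde X$, the PALF has $\chi(\widetilde X)-\chi(F)=10$ vanishing cycles. This is also the length of the factorization in~\cite[\S5.2.2]{CP}.
\end{example}

\section{Rational blowdowns from minimal resolutions}

The minimal resolution of a $P$-resolution may contain $(-1)$-curves, in which case it is a blow-up of $\widetilde X$. This is why Theorem~\ref{mainthm}(2) does not follow at once from Theorem~\ref{KSB}. The first lemma shows that the obstacle arises only when there are at least two singular points.

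\begin{lem}\label{minimal}
Let $V\to X_s$ be a proper bimeromorphic map from a normal surface, with $K_V\cdot\Gamma\ge0$ for every contracted curve $\Gamma$. Suppose that $V$ has only quotient singularities, at most one of which is not a rational double point. Then $\widetilde V$ is the minimal resolution of $X_s$.
\end{lem}

\begin{proof}
Let $C=\sum C_i$ be the reduced exceptional divisor of $\sigma\colon\widetilde V\to V$ over the point that is not a rational double point, with $C=0$ if there is none. By (R3), we have $K_{\widetilde V}\equiv\sigma^*K_V-\sum\kappa_iC_i$ with $0\le\kappa_i<1$.

Suppose that $\widetilde V\to X_s$ contracts a $(-1)$-curve $e$. As $\sigma$ is minimal, it does not contract $e$. Hence $C_i\cdot e\ge0$ for all $i$, and
\[
\sum_i\kappa_i\,(C_i\cdot e)=1+K_V\cdot\sigma(e)\ge1 .
\]
Since all $\kappa_i<1$, this forces $C\cdot e\ge2$. But $C$ is connected, and $C\cup e$ lies over one point of $X_s$, which is smooth or rational by (D1). This contradicts (R1).
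\end{proof}

The second lemma lets us return from a nearby fiber $X_s$ to $X$.

\begin{lem}\label{nearby}
\leavevmode
\begin{enumerate}
\item For every $s\in S$, the minimal resolution of $X_s$ is diffeomorphic to a Milnor fiber of $X$.
\item If all singular points of $Y$ in Theorem~\ref{KSB} are rational double points, then $W\cong\widetilde Y$.
\end{enumerate}
\end{lem}

\begin{proof}
At each singular point of $X_s$, choose a smoothing as in (D3). By (D2), an arc $\gamma$ in $S$ centered at $s$ induces all of them. Carry out the modifications of (D3) in the total space of $\{X_{\gamma(t)}\}$. We obtain a proper submersion over a disk, which is also a submersion on the boundary. Its central fiber is the minimal resolution of $X_s$, and its other fibers are the Milnor fibers $X_{\gamma(t)}$. Ehresmann's theorem gives~(1). The same argument for the family $\{Y_q\}$, with Theorem~\ref{KSB}(1) in place of (D2), gives~(2).
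\end{proof}

\begin{prop}\label{step}
A Milnor fiber $W$ of $X$ is diffeomorphic either to $\widetilde X$ or to a rational blowdown of another Milnor fiber of $X$.
\end{prop}

\begin{proof}
Take $Y$ and $\{Y_q\}$ as in Theorem~\ref{KSB}. If all singular points of $Y$ are rational double points, then $W\cong\widetilde Y=\widetilde X$ by Lemmas~\ref{nearby}(2) and~\ref{minimal}.

Otherwise $Y$ has a point of the form~\eqref{classT}. Deform this point by
\[
\bigl\{xy=z^n\bigl(z^{(d-1)n}+t\bigr)\bigr\}/\mu_n .
\]
For small $t\ne0$, the only multiple root of the right-hand side is $z=0$, and $\mu_n$ acts freely away from the origin. So the origin is the only singular point. The factor $z^{(d-1)n}+t$ is an invariant unit there and can be absorbed into $x$. Thus the origin is the Wahl singularity $\frac1{n^2}(1,na-1)$.

At every other singular point of $Y$, choose a $\QQ$-Gorenstein smoothing. By Theorem~\ref{KSB}(1), there is a point $q\in Q$ such that this Wahl singularity is the only singular point of $Y_q$. Let $W'$ be the minimal resolution of $Y_q$. By~\eqref{ample} and Lemma~\ref{minimal}, $W'$ is the minimal resolution of $X_{\varphi(q)}$. By Lemma~\ref{nearby}(1), it is diffeomorphic to a Milnor fiber of $X$.

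Finally, by Theorem~\ref{KSB}(3), a general small disk through $q$ in $Q$ gives a $\QQ$-Gorenstein smoothing of $Y_q$ with general fiber $W$. So $W$ is obtained from $Y_q$ by replacing a neighborhood of the singular point with $B_{n,a}$, whereas $W'$ is obtained by replacing the same neighborhood with $C_{n,a}$. Hence $W$ is a rational blowdown of $W'$.
\end{proof}

\begin{example}
The singularity of Example~\ref{ex} has a $P$-resolution with two Wahl singularities, whose chains $(-3,-5,-2)$ and $(-2,-2,-6)$ are joined by a $(-1)$-curve. This is one of the two cases that require a separate monodromy computation in~\cite[\S5.2.2]{CP}. Here we smooth either point and resolve the other. The result is a Milnor fiber with $b_2=7-3=4$, and one rational blowdown of it gives the filling with $b_2=1$.
\end{example}

Now apply Proposition~\ref{step} repeatedly, starting from any Milnor fiber. Each passage from $W$ to $W'$ increases the Euler characteristic, and $X$ has only finitely many Milnor fibers up to diffeomorphism. So the process stops, and it can stop only at $\widetilde X$. We obtain the following, which together with Theorem~\ref{filling} proves Theorem~\ref{mainthm}(2).

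\begin{cor}
For every Milnor fiber $W$ of a quotient surface singularity $X$, there are Milnor fibers $W_0,\dots,W_k$ of $X$ with $W_0\cong\widetilde X$ and $W_k=W$ such that each $W_{i+1}$ is diffeomorphic to a rational blowdown of $W_i$. \qed
\end{cor}

\end{document}
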